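\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\oto}{\nrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}\newcommand{\CP}{\mathcal P}
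\newcommand{\CQ}{\mathcal Q}\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}\newcommand{\CZ}{\mathcal Z}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbD}{\mathbb D}
\newcommand{\bbL}{\mathbb L}\newcommand{\bbR}{\mathbb R}
\newcommand{\PA}{\CP\bbA}
\newcommand{\PdB}{\CP^{\dag}\bbB}
\newcommand{\uphi}{\phi_{\uparrow}}
\newcommand{\dphi}{\phi^{\downarrow}}
\newcommand{\upsi}{\psi_{\uparrow}}
\newcommand{\sY}{\mathsf Y}
\newcommand{\BB}{\mathbf B}
\newcommand{\Back}{\mathbf{Back}}
\newcommand{\Arr}{\mathbf{Arr}}
\newcommand{\ChuCon}{\mathbf{ChuCon}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\QCCat}{\CQ\text{-}\mathbf{CCat}}
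\newcommand{\WDist}{\CW\text{-}\mathbf{Dist}}
\newcommand{\WMat}{\CW\text{-}\mathbf{Mat}}
\newcommand{\WCCAT}{\CW\text{-}\mathbf{CCAT}}
\newcommand{\WCCat}{\CW\text{-}\mathbf{CCat}}
\newcommand{\WCAdj}{\CW\text{-}\mathbf{CAdj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lad}{Lad}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}

\title{Back diagonals between distributors over a closed bicategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen, Tao and Zhang proved that distributors and back diagonals over a small quantaloid are dual to complete enriched categories and left adjoints. This duality is extended here to every locally complete and cocomplete closed bicategory with intersections of subobjects, and hence to ordinary profunctors. Complete categories are replaced by adjunctions in which both adjoints are conservative. The replacement cannot be avoided: the category of back diagonals admits a full embedding into a homotopy category of complete categories and left adjoints only if the base is locally preordered. The duality keeps its original form on the distributors whose Isbell adjunction is idempotent. For ordinary profunctors, these give nothing beyond complete lattices if and only if there is a proper class of measurable cardinals.
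\end{abstract}

\tableofcontents

\section{Introduction}

Three questions are answered in this paper:
\begin{itemize}\setlength{\itemsep}{0pt}
\item what the back diagonals between distributors are dual to, when the base of enrichment is not locally ordered;
\item for which bases they are dual to complete categories and left adjoints; and
\item which ordinary profunctors still behave as formal contexts do.
\end{itemize}
All three depend on the failure of Isbell adjunctions to be idempotent, as we now explain.

\subsection{From quantaloids to closed bicategories}

A \emph{Chu connection} between 1-cells $\phi$, $\psi$ of a closed bicategory $\CK$ is a pair of 1-cells $(\zeta,\eta)$ with $\phi\lda\zeta\cong\eta\rda\psi$; this common value is its \emph{back diagonal}. Identifying Chu connections with isomorphic back diagonals produces a category $\BB(\CK)$. Shen, Tao and Zhang \cite{STZ} gave these definitions for all closed bicategories and studied them for quantaloids. Their main theorem \cite[Theorem 3.3.5]{STZ} is an equivalence
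\begin{equation}\label{STZ}
\BB(\QDist)^{\op}\simeq\QCCat
\end{equation}
for each small quantaloid $\CQ$, where $\QCCat$ consists of skeletal complete $\CQ$-categories and left adjoints. It sends a distributor $\phi$ to the category $\CM\phi$ of fixed points of its Isbell adjunction, and it extends Mori's description of complete lattices by formal contexts \cite{Mori}.

Later work has described the two sides of \eqref{STZ} by closure spaces \cite{ShenCl}, treated the parallel category of diagonals \cite{ShenDiag}, and exhibited $\CM$ as a representable functor \cite{LaiPang}. The base is locally ordered in all of these papers, so that every adjunction is idempotent. For ordinary categories the fixed points behave much worse. Avery and Leinster \cite{AL} show that the reflexive completion, which is $\CM$ of an identity profunctor, has few limits in general, and their functoriality result covers only a narrow class of functors. Pavlovic and Hughes \cite{PH} replace fixed points by algebras and coalgebras, and work with morphisms of adjunctions that commute with both adjoints. To our knowledge, no version of \eqref{STZ} has been available outside the locally ordered case.

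\subsection{Conservative adjunctions}

Let $\CW$ be a closed bicategory whose hom-categories are complete and cocomplete and have intersections of subobjects. We factor the left Isbell adjoint of a distributor $\phi:\bbA\oto\bbB$ as
$$\PA\xrightarrow{\ q\ }\bbL\xrightarrow{\ f\ }\bbR\xrightarrow{\ j\ }\PdB,$$
where $q$ is a reflection, $j$ is a coreflective embedding, and both $f$ and its right adjoint are conservative. The factorization applies, on both sides, a construction of Day \cite{Day} and of Cassidy, H\'ebert and Kelly \cite{CHK}. Our main result (Theorem \ref{main}) is that $\phi\mapsto f$ gives a biequivalence
$$\Back(\WDist)^{\op}\simeq\WCAdj.$$
On the left is the bicategory obtained from Chu connections by inverting the 2-cells that induce isomorphisms of back diagonals. On the right are all conservative adjunctions from a complete $\CW$-category with a small dense subcategory to one with a small codense subcategory. The category $\BB(\WDist)$ itself is identified in Corollary \ref{Freyd}.

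An idempotent conservative adjunction is an equivalence. Consequently the duality keeps the form \eqref{STZ} on distributors with idempotent Isbell adjunction (Theorem \ref{idem-duality}). This recovers \eqref{STZ} and extends it to large quantaloids.

\subsection{When complete categories suffice}

One would most like \eqref{STZ} to hold unchanged for every base. It does not, whatever functor is tried: if $\CW$ is not locally preordered, then $\BB(\WDist)$ has no full embedding into the homotopy category of any bicategory with local coproducts (Theorem \ref{optimal}).

For ordinary profunctors, the size of the idempotent part depends on set theory. There is a profunctor with values of cardinality at most $\lambda$ for which $\CM\phi$ is complete and not a preorder exactly when $\lambda$ is infinite and no measurable cardinal exceeds $\lambda$ (Theorem \ref{threshold}). The existence half is Isbell's theorem on codense subcategories of $\Set$ \cite{Isbell}; what we add is the converse. It follows that a proper class of measurable cardinals exists if and only if every complete category with a small dense and a small codense subcategory is a preorder (Corollary \ref{dichotomy}).

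The last statement is related to the theorem of Gabriel and Ulmer \cite[Satz 7.13]{GU} that a category which is locally presentable together with its dual is a preorder. Gei{\ss}, P\"utzst\"uck and Ramzi \cite{GPR} have recently strengthened that theorem, and have characterized the existence of a proper class of measurable cardinals by a property of presentable categories. Our argument needs no presentability.

\section{Chu connections and back diagonals in a closed bicategory}

\subsection{Closed bicategories}

The word ``small'' refers to a fixed universe, cardinals are small, and the axiom of choice is used freely. Associativity and unit constraints of bicategories are suppressed. For a bicategory $\CK$ we write $\CK^{\op}$ for the result of reversing 1-cells, and $\ho\CK$ for its \emph{homotopy category}, whose arrows are the isomorphism classes of 1-cells. We say that $\CK$ has \emph{local coproducts} if its hom-categories have small coproducts and composition preserves them in each variable. It is \emph{closed} if there are natural bijections between sets of 2-cells
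$$\Hom(g\circ f,h)\cong\Hom(g,h\lda f)\cong\Hom(f,g\rda h).$$

A \emph{reflection} is a functor with a fully faithful right adjoint. A reflection is, up to equivalence, the localization of its domain at the arrows that it inverts \cite[Proposition I.1.3]{GZ}. For functors $m:\CX\to\CZ$ and $n:\CY\to\CZ$, let $\CX\times_{\CZ}\CY$ be the iso-comma category. Its objects are triples $(x,y,\theta:mx\cong ny)$, and its arrows are pairs of arrows compatible with the isomorphisms.

\begin{lem}\label{isocomma}
Let $p:\CX\to\CX_0$ and $p':\CY\to\CY_0$ be reflections, and let $m:\CX_0\to\CZ$, $n:\CY_0\to\CZ$ be functors. Form $\CX\times_{\CZ}\CY$ from $mp$ and $np'$. Then
$$\CX\times_{\CZ}\CY\to\CX_0\times_{\CZ}\CY_0,\quad(x,y,\theta)\mapsto(px,p'y,\theta)$$
is a reflection.
\end{lem}

\begin{proof}
Let $p\dashv s$ and $p'\dashv s'$ have invertible counits $\varepsilon$ and $\varepsilon'$. Send $(x_0,y_0,\sigma)$ to $(sx_0,s'y_0,\tilde\sigma)$, where $\tilde\sigma=(n\varepsilon')^{-1}\cdot\sigma\cdot m\varepsilon$. Arrows $\alpha:x\to sx_0$ and $\beta:y\to s'y_0$ are compatible with $\theta$ and $\tilde\sigma$ if and only if their transposes $\varepsilon\cdot p\alpha$ and $\varepsilon'\cdot p'\beta$ are compatible with $\theta$ and $\sigma$. This gives a right adjoint with invertible counit $(\varepsilon,\varepsilon')$.
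\end{proof}

For a 2-category $\CA$, the 2-category $\Arr(\CA)$ has the 1-cells of $\CA$ as objects. A 1-cell from $f':L'\to R'$ to $f:L\to R$ is a square $(u,v,\tau:fu\cong vf')$, so that
$$\Arr(\CA)(f',f)=\CA(L',L)\times_{\CA(L',R)}\CA(R',R),$$
and squares compose by pasting. For an ordinary category $\CC$, the \emph{Freyd completion} $\mathbf D(\CC)$ \cite{Grandis} is the quotient of $\Arr(\CC)$ in which parallel squares with the same diagonal $fu$ are identified.

\subsection{Chu connections and back diagonals}

Let $\CK$ be a closed bicategory. We use the definition in \cite[Subsection 1.1]{STZ}, retaining the isomorphism as part of the data.

\begin{defn}
A \emph{Chu connection} from $\phi:A\to B$ to $\psi:A'\to B'$ consists of 1-cells $\zeta:A\to A'$, $\eta:B\to B'$ and an invertible 2-cell $\theta:\phi\lda\zeta\cong\eta\rda\psi$. Its \emph{back diagonal} is $\phi\lda\zeta:A'\to B$. Chu connections from $\phi$ to $\psi$ form the category
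$$\ChuCon(\CK)(\phi,\psi)=\CK(A,A')\times_{\CK(A',B)^{\op}}\CK(B,B').$$
\end{defn}

By the Yoneda lemma, $\theta$ amounts to a bijection
\begin{equation}\label{theta}
\Hom(c\circ\zeta,\phi)\cong\Hom(\eta\circ c,\psi)
\end{equation}
natural in $c:A'\to B$. The composite of $(\zeta,\eta,\theta):\phi\to\psi$ and $(\zeta',\eta',\theta'):\psi\to\xi$ is $(\zeta'\circ\zeta,\eta'\circ\eta)$, equipped with
\begin{equation}\label{composite}
\Hom(c\circ\zeta'\circ\zeta,\phi)\cong\Hom(\eta\circ c\circ\zeta',\psi)\cong\Hom(\eta'\circ\eta\circ c,\xi).
\end{equation}
With the constraints of $\CK$ in each component, this makes $\ChuCon(\CK)$ a bicategory.

If the two factors have back diagonals $b$ and $b'$, then the composite has back diagonal $b\lda\zeta'\cong\eta\rda b'$. Call a 2-cell $(\alpha,\beta)$ of $\ChuCon(\CK)$ \emph{inessential} if $\phi\lda\alpha$ is invertible. The formula just given shows that inessential 2-cells are stable under composition with 1-cells on either side. It also shows that having isomorphic back diagonals is a congruence.

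\begin{defn}
The \emph{bicategory of back diagonals} $\Back(\CK)$ is obtained by localizing each hom-category of $\ChuCon(\CK)$ at the inessential 2-cells. The \emph{category of back diagonals} $\BB(\CK)$ \cite{STZ} has the same objects, and its arrows are Chu connections modulo isomorphism of back diagonals.
\end{defn}

Composition descends to $\Back(\CK)$ because localization commutes with finite products of categories. For the same reason, a homomorphism out of $\ChuCon(\CK)$ that inverts the inessential 2-cells factors through $\Back(\CK)$.

If $\CK$ is a quantaloid, each class of Chu connections with a common back diagonal has a largest member, and passing to it is a closure operator \cite[Subsection 2.3]{STZ}. The localization is then equivalent to the ordered set of these largest members. Thus $\Back(\CK)$ is, up to local equivalence, the quantaloid $\BB(\CK)$ with its local order.

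\section{Chu connections and back diagonals between $\CW$-distributors}

\subsection{Bicategory-enriched categories}

From now on $\CW$ is a \emph{base}: a closed bicategory, with a possibly large class of objects, whose hom-categories are locally small, complete and cocomplete, and have intersections of arbitrary families of subobjects. The last condition is automatic for well-powered hom-categories. Every quantaloid is a base. So is every complete, cocomplete and well-powered biclosed monoidal category, such as sets, abelian groups, small categories or simplicial sets.

We follow the conventions of \cite{STZ}. An object $x$ of a $\CW$-category $\bbC$ has a type $tx$ in $\CW$, and the homs are 1-cells $\bbC(x,y):tx\to ty$. The \emph{fibre} $\bbC_X$ is the ordinary category of objects of type $X$, with 2-cells $1_X\to\bbC(x,y)$ as arrows. A $\CW$-functor is \emph{conservative} if it reflects isomorphisms on every fibre. We write $\Fun(\bbC,\bbD)$ for the ordinary category of $\CW$-functors, and $\Lad(\bbC,\bbD)$ for its full subcategory of left adjoints.

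The letters $\bbA,\bbB$ always denote small $\CW$-categories. A distributor $\phi:\bbA\oto\bbB$ is a family of 1-cells $\phi(a,b):ta\to tb$ with compatible actions of $\bbA$ and $\bbB$. Distributors form a closed bicategory $\WDist$, whose hom-categories have limits (including intersections) and colimits computed entrywise. Its full sub-bicategory on discrete $\CW$-categories is $\WMat$. We write $\Prof$ for $\Set\text{-}\mathbf{Dist}$.

Let $*_X$ be the discrete $\CW$-category with one object of type $X$. The $\CW$-categories of presheaves and copresheaves are given by
\begin{align*}
(\PA)_X&=\WDist(\bbA,*_X),&\PA(\mu,\mu')&=\mu'\lda\mu,\\
(\PdB)_X&=\WDist(*_X,\bbB)^{\op},&\PdB(\nu,\nu')&=\nu'\rda\nu.
\end{align*}
A $\CW$-category is called \emph{complete} if it has all small weighted limits and colimits. Complete $\CW$-categories, left adjoints and natural transformations form a 2-category $\WCCAT$. It has local coproducts, formed pointwise. We use the following standard facts; see \cite{Street,BCSW,GS}, and \cite[Chapters 3--5]{Kelly} for a symmetric monoidal base.
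\begin{itemize}
\item[(F1)] $\PA$ and $\PdB$ are complete, and so are their reflective and coreflective subcategories.
\item[(F2)] For complete $\bbD$, restriction along the Yoneda embedding $\sY$ is an equivalence $\Lad(\PA,\bbD)\simeq\Fun(\bbA,\bbD)$.
\item[(F3)] Transposition gives $\Fun(\bbA',\PA)\cong\WDist(\bbA,\bbA')$ and $\Fun(\bbA,\PdB)\cong\WDist(\bbA,\bbB)^{\op}$.
\end{itemize}

A complete $\bbC$ is \emph{bounded} if there is a reflection $\PA\to\bbC$ for some small $\bbA$, that is, if it has a small dense subcategory. It is \emph{cobounded} if there is a fully faithful left adjoint $\bbC\to\PdB$ for some small $\bbB$, that is, if it has a small codense subcategory.

\begin{rem}[Duality]\label{duality}
$\CW^{\op}$ is again a base, and $(\PdB)^{\op}\cong\CP(\bbB^{\op})$. Sending a left adjoint to the opposite of its right adjoint gives equivalences $\Lad(\bbC,\bbD)\simeq\Lad(\bbD^{\op},\bbC^{\op})$. They reverse composition, and they exchange reflections with fully faithful left adjoints. The word ``dually'' below refers to this operation.
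\end{rem}

A distributor $\phi:\bbA\oto\bbB$ induces the \emph{Isbell adjunction} $\uphi\dashv\dphi$, where
$$\uphi:\PA\to\PdB,\quad\mu\mapsto\phi\lda\mu,\qquad\dphi:\PdB\to\PA,\quad\nu\mapsto\nu\rda\phi.$$
For an adjunction $F\dashv G$, let $\Fix(GF)$ be the full subcategory of objects at which the unit is invertible. Put $\CM\phi=\Fix(\dphi\uphi)$. We call $\phi$ \emph{idempotent} if its Isbell adjunction is idempotent, that is, if $\uphi$ inverts the unit. (This has nothing to do with $\phi\circ\phi$.)

\subsection{Chu connections as squares of left adjoints}

By (F2), (F3) and duality, there are three equivalences
\begin{equation}\label{three}
\begin{aligned}
\WDist(\bbA,\bbA')&\simeq\Lad(\PA',\PA),&\zeta&\mapsto\zeta^*=-\circ\zeta,\\
\WDist(\bbB,\bbB')&\simeq\Lad(\PdB',\PdB),&\eta&\mapsto\eta_{\dag}=\eta\rda-,\\
\WDist(\bbA',\bbB)^{\op}&\simeq\Lad(\PA',\PdB),&b&\mapsto b_{\uparrow}.
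\end{aligned}
\end{equation}
Let $\CS$ be the full sub-2-category of $\Arr(\WCCAT)$ on the left adjoints of the form $\PA\to\PdB$. The following is the two-dimensional form of \cite[Proposition 3.2.2]{STZ}.

\begin{prop}\label{squares}
The assignments $\phi\mapsto\uphi$ and $(\zeta,\eta)\mapsto(\zeta^*,\eta_{\dag})$ give a biequivalence $\ChuCon(\WDist)^{\op}\simeq\CS$. A Chu connection with back diagonal $b$ goes to a square with diagonal $b_{\uparrow}$, naturally in the Chu connection.
\end{prop}

\begin{proof}
The canonical isomorphisms
$$\phi\lda(\mu'\circ\zeta)\cong(\phi\lda\zeta)\lda\mu',\qquad\eta\rda(\psi\lda\mu')\cong(\eta\rda\psi)\lda\mu'$$
give $\uphi\zeta^*\cong(\phi\lda\zeta)_{\uparrow}$ and $\eta_{\dag}\upsi\cong(\eta\rda\psi)_{\uparrow}$, naturally in $\zeta$ and $\eta$. Hence \eqref{three} is an equivalence between the cospans whose iso-comma categories are $\ChuCon(\WDist)(\phi,\psi)$ and $\CS(\upsi,\uphi)$. These two categories are therefore equivalent, and the statement on diagonals holds.

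The component at $\mu'$ of the resulting isomorphism $\uphi\zeta^*\cong\eta_{\dag}\upsi$ represents the bijection \eqref{theta} for $c=\nu\circ\mu'$, with $\nu$ a variable copresheaf on $\bbB$. So \eqref{composite} corresponds to pasting of squares, and we have a homomorphism whose constraints are those of $(-)^*$ and $(-)_{\dag}$. It is surjective on objects up to isomorphism by the third line of \eqref{three}.
\end{proof}

\subsection{The core of a distributor}

\begin{defn}
An adjunction $f\dashv g$ is \emph{conservative} if both $f$ and $g$ are conservative. A \emph{core} of $\phi:\bbA\oto\bbB$ is a conservative adjunction $f\dashv g$ together with a factorization of $\uphi$ in $\WCCAT$, up to isomorphism, as
\begin{equation}\label{core}
\PA\xrightarrow{\ q\ }\bbL\xrightarrow{\ f\ }\bbR\xrightarrow{\ j\ }\PdB,
\end{equation}
where $q$ is a reflection and $j$ is fully faithful. The right adjoints of $q$ and $j$ are denoted by $i$ and $r$.
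\end{defn}

\begin{prop}\label{core-exists}
Every $\CW$-distributor has a core.
\end{prop}

We need a lemma on ordinary categories. It is known \cite{Day,CHK}, and we include the short proof. An object $z$ is \emph{orthogonal} to an arrow $s$ if $\Hom(s,z)$ is bijective.

\begin{lem}\label{CHK}
Let $F:\CC\to\CD$ have a right adjoint $G$, and suppose that $\CC$ has equalizers and all intersections of subobjects. Let $\Sigma$ be the class of arrows inverted by $F$, and $\Sigma^{\perp}$ the class of objects orthogonal to all of them. Then $\Sigma^{\perp}$ contains every $Gd$, and every object $c$ admits an arrow $e:c\to\bar c$ in $\Sigma$ with $\bar c\in\Sigma^{\perp}$.
\end{lem}

\begin{proof}
The first claim follows from the adjunction. The class $\Sigma^{\perp}$ is closed under all limits that exist. Let $\bar c$ be the intersection of all subobjects of $GFc$ that lie in $\Sigma^{\perp}$ and through which the unit $c\to GFc$ factors. Then $\bar c\in\Sigma^{\perp}$, and the unit factors through some $e:c\to\bar c$.

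By a triangle identity, $Fe$ is a split monomorphism. If $h,k:\bar c\to Gd$ satisfy $he=ke$, then their equalizer is one of the subobjects just considered, so $h=k$. By adjointness this says that $Fe$ is an epimorphism. Thus $Fe$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core-exists}]
Let $\Sigma_X$ be the class of arrows of $(\PA)_X$ inverted by $\uphi$. Let $\bbL$ be the full subcategory of $\PA$ with fibres $\Sigma_X^{\perp}$. For $s\in\Sigma_X$ and $w:X\to Y$ in $\CW$, the arrow $w\circ s$ lies in $\Sigma_Y$, because $\phi\lda(w\circ s)\cong(\phi\lda s)\lda w$. If $\rho\in\bbL_Y$, then the bijection
$$\Hom(w,\rho\lda\mu)\cong(\PA)_Y(w\circ\mu,\rho)$$
and the Yoneda lemma in $\CW(X,Y)$ show that $\PA(s,\rho)$ is invertible. So the arrows $e$ supplied by Lemma \ref{CHK} are the units of a $\CW$-enriched reflection $q:\PA\to\bbL$, and $\uphi$ inverts them. Moreover $\dphi$ takes values in $\bbL$. The restriction of $\uphi$ to $\bbL$ is conservative, since an arrow of $\Sigma_X$ between objects of $\Sigma_X^{\perp}$ is invertible.

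Dually, there is a coreflective subcategory $\bbR$ of $\PdB$ that contains the values of $\uphi$ and on which $\dphi$ is conservative. The Isbell adjunction therefore restricts to a conservative adjunction $f\dashv g$ between $\bbL$ and $\bbR$, and $\uphi\cong\uphi iq=jfq$.
\end{proof}

\subsection{The bicategories $\Back(\WDist)$ and $\WCAdj$}

Let $\WCAdj$ be the full sub-2-category of $\Arr(\WCCAT)$ on the left adjoints $f:\bbL\to\bbR$ of conservative adjunctions with $\bbL$ bounded and $\bbR$ cobounded.

\begin{thm}\label{main}
For every base $\CW$, taking cores gives a biequivalence
$$\Back(\WDist)^{\op}\simeq\WCAdj.$$
\end{thm}

One more lemma is required.

\begin{lem}\label{descent}
Let $q:\PA\to\bbL$ be a reflection, $j:\bbR\to\PdB$ a fully faithful left adjoint, and $\bbD$ complete.
\begin{itemize}
\item[\rm(1)] $-\circ q:\Lad(\bbL,\bbD)\to\Lad(\PA,\bbD)$ is fully faithful. Its essential image consists of the left adjoints that invert the unit of $q\dashv i$.
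\item[\rm(2)] $j\circ-:\Lad(\bbD,\bbR)\to\Lad(\bbD,\PdB)$ is fully faithful. Its essential image consists of the left adjoints whose right adjoints invert the counit of $j\dashv r$.
\item[\rm(3)] For all small $\bbA'$ and $\bbB'$, the functors
$$q\circ-:\Lad(\PA',\PA)\to\Lad(\PA',\bbL),\qquad-\circ j:\Lad(\PdB,\PdB')\to\Lad(\bbR,\PdB')$$
are reflections.
\end{itemize}
\end{lem}

\begin{proof}
(1) On categories of all $\CW$-functors, $-\circ q$ is right adjoint to $-\circ i$ with invertible counit, so it is fully faithful. Every composite with $q$ inverts the unit $e:1\to iq$. Conversely, let $H\dashv K$ and suppose that $H$ inverts $e$. Then $H\cong(Hi)q$. Each $\PA(e_\mu,Kd)\cong\bbD(He_\mu,d)$ is invertible, so $Kd$ lies in the reflective subcategory and $K\cong iqK$. Thus
$$\bbD(Hix,d)\cong\PA(ix,iqKd)\cong\bbL(x,qKd),$$
and $Hi$ is a left adjoint.

(2) is dual to (1).

(3) By (F2), the first functor is equivalent to $\Fun(\bbA',q)$, which has the fully faithful right adjoint $\Fun(\bbA',i)$. The second claim is dual.
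\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\CT$ be the 2-category whose objects are the triples $(q,f,j)$ as in \eqref{core}. Its 1-cells are the ladders
$$\xymatrix@C=3.5em{
\PA'\ar[r]^{q'}\ar[d]_{U}\ar@{}[dr]|{\cong}&\bbL'\ar[r]^{f'}\ar[d]^{u}\ar@{}[dr]|{\cong}&\bbR'\ar[r]^{j'}\ar[d]^{v}\ar@{}[dr]|{\cong}&\PdB'\ar[d]^{V}\\
\PA\ar[r]_{q}&\bbL\ar[r]_{f}&\bbR\ar[r]_{j}&\PdB}$$
in $\WCCAT$, and its 2-cells are quadruples of natural transformations compatible with the three isomorphisms. Taking the outer rectangle and taking the middle square define 2-functors
$$\CS\xleftarrow{\ O\ }\CT\xrightarrow{\ M\ }\WCAdj.$$
By Proposition \ref{core-exists}, $O$ is surjective on objects up to isomorphism. By the definitions of bounded and cobounded, $M$ is surjective on objects.

To study the hom-categories, fix two objects $(q',f',j')$ and $(q,f,j)$ of $\CT$. Put
$$\CH=\Lad(\PA',\bbL)\times_{\Lad(\PA',\PdB)}\Lad(\bbR',\PdB),$$
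the category of triples $(H,K,\sigma:jfH\cong Kf'q')$. There are functors
\begin{align*}
\Pi&:\CS(j'f'q',jfq)\to\CH,&(U,V,\theta)&\mapsto(qU,Vj',\theta),\\
E&:\WCAdj(f',f)\to\CH,&(u,v,\tau)&\mapsto(uq',jv,j\tau q').
\end{align*}

{\bf Step 1.} $E$ is an equivalence. The functors $-\circ q'$, $j\circ-$ and $j\circ-\circ q'$ are fully faithful by Lemma \ref{descent}, so $E$ is fully faithful.

Let $(H,K,\sigma)\in\CH$. The functor $jfH\cong Kf'q'$ inverts the unit of $q'\dashv i'$. As $jf$ is conservative, $H$ inverts it too, and so $H\cong uq'$ for a left adjoint $u$ by Lemma \ref{descent}(1). Now write $H^{\sharp}$ and $K^{\sharp}$ for the right adjoints of $H$ and $K$. The functor $i'g'K^{\sharp}\cong H^{\sharp}gr$ inverts the counit of $j\dashv r$. As $i'g'$ is conservative, $K^{\sharp}$ inverts it too, and so $K\cong jv$ for a left adjoint $v$ by Lemma \ref{descent}(2). Under these isomorphisms $\sigma$ becomes an isomorphism $jfuq'\cong jvf'q'$. By full faithfulness it equals $j\tau q'$ for a unique $\tau:fu\cong vf'$. Hence $E$ is essentially surjective.

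{\bf Step 2.} $\Pi$ is a reflection, and it inverts exactly the 2-cells that induce an isomorphism of diagonals. The first claim follows from Lemmas \ref{descent}(3) and \ref{isocomma}.

For the second, $\Pi$ inverts $(\alpha,\beta)$ if and only if $q\alpha$ and $\beta j'$ are invertible. Since $jf$ is conservative, $q\alpha$ is invertible if and only if $jfq\alpha$ is. Dually, $\beta j'$ is invertible if and only if $\beta j'f'q'$ is. The 2-cells $jfq\alpha$ and $\beta j'f'q'$ correspond to each other under the isomorphisms filling the two squares, and either one is the induced map of diagonals.

{\bf Step 3.} $O$ is a biequivalence. A ladder is the same thing as an outer square $(U,V,\theta)$, a middle square $(u,v,\tau)$, and an isomorphism between their images in $\CH$. Indeed, such an isomorphism is a pair $qU\cong uq'$, $Vj'\cong jv$ whose pasting with $\tau$ is $\theta$. The same holds for 2-cells. So the hom-category of $\CT$ is the iso-comma category of $\Pi$ and $E$, with projections $O$ and $M$. Since $E$ is an equivalence, so is the projection $O$.

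{\bf Step 4.} Compose the biequivalence of Proposition \ref{squares}, a pseudo-inverse of $O$, and $M$. This gives a homomorphism
$$N:\ChuCon(\WDist)^{\op}\to\WCAdj$$
that sends each distributor to a core and is surjective on objects up to equivalence. On hom-categories we have $EM\cong\Pi O$ by Step 3. By Steps 1 and 2 and Proposition \ref{squares}, each hom-functor of $N$ is therefore a reflection that inverts exactly the inessential 2-cells. It follows that $N$ factors through $\Back(\WDist)^{\op}$, and that the induced hom-functors are equivalences.
\end{proof}

The proof also identifies the category defined in \cite{STZ}.

\begin{cor}\label{Freyd}
$\BB(\WDist)^{\op}$ is equivalent to the full subcategory of the Freyd completion $\mathbf D(\ho(\WCCAT))$ on the objects of $\WCAdj$.
\end{cor}

\begin{proof}
Every square between cores is isomorphic to the image under $N$ of a Chu connection. If a Chu connection with back diagonal $b$ has image $(u,v,\tau)$, then $b_{\uparrow}\cong j(fu)q'$. Both $(-)_{\uparrow}$ and $j\circ-\circ q'$ are fully faithful. Hence two parallel Chu connections have isomorphic back diagonals if and only if their images have isomorphic diagonals.
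\end{proof}

\subsection{Idempotent distributors}

\begin{prop}\label{idem-core}
Let $f\dashv g$ be a core of $\phi$. Then $\CM\phi\simeq\Fix(gf)$. The distributor $\phi$ is idempotent if and only if $f$ is an equivalence, and in that case $\CM\phi\simeq\bbL$.
\end{prop}

\begin{proof}
The unit of the Isbell adjunction at $\mu$ is
$$\mu\to iq\mu\to igfq\mu\cong igrjfq\mu.$$
It is invertible exactly when $\mu$ is in the essential image of $i$ and $q\mu\in\Fix(gf)$. This proves the first claim.

Up to isomorphism, $q$ sends this arrow to the unit of $f\dashv g$ at $q\mu$. Since $jf$ is conservative and $q$ is essentially surjective, $\phi$ is idempotent if and only if the unit of $f\dashv g$ is invertible. In that case $g$ inverts the counit by a triangle identity, and the counit is invertible because $g$ is conservative.
\end{proof}

Let $\WCCat$ be the full sub-2-category of $\WCCAT$ on the complete $\CW$-categories that are both bounded and cobounded. The subscript ``id'' will indicate restriction to idempotent distributors.

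\begin{thm}\label{idem-duality}
For every base $\CW$, the assignment $\phi\mapsto\CM\phi$ gives a biequivalence and an equivalence
$$\Back_{\rm id}(\WDist)^{\op}\simeq\WCCat,\qquad\BB_{\rm id}(\WDist)^{\op}\simeq\ho(\WCCat).$$
\end{thm}

\begin{proof}
By Proposition \ref{idem-core}, idempotent distributors correspond under Theorem \ref{main} to the objects of $\WCAdj$ that are equivalences. Their domains are precisely the objects of $\WCCat$. If $f'$ and $f$ are equivalences, then $(u,v,\tau)\mapsto u$ is an equivalence $\WCAdj(f',f)\to\Lad(\bbL',\bbL)$, and the diagonal $fu$ determines $u$ up to isomorphism. Now apply Theorem \ref{main} and Corollary \ref{Freyd}.
\end{proof}

Over a quantaloid $\CQ$ all fibres are preorders, so every distributor is idempotent. Theorem \ref{idem-duality} thus describes all of $\BB(\QDist)$, even for large $\CQ$. If $\CQ$ is small, then $\PA$ is small, so bounded complete $\CQ$-categories are essentially small. Conversely, a small complete $\CQ$-category is dense and codense in itself. In this case the theorem is \eqref{STZ}.

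\subsection{Examples}

\begin{exmp}
Regard a set $S$ with at least two elements as a profunctor between terminal categories. Its Isbell adjunction is $S^{(-)}:\Set\rightleftarrows\Set^{\op}:S^{(-)}$. This adjunction is conservative, so it is its own core, whereas $\CM S$ is empty by Cantor's theorem. Every autoequivalence of $\Set$ is isomorphic to the identity, so sets of different cardinalities are inequivalent in $\Back(\Prof)$. They nevertheless have the same $\bbL$, the same $\bbR$ and the same fixed points.
\end{exmp}

\begin{exmp}
Suppose that $q:\PA\to\bbL$ is a reflection, and that $\bbB$ is a small full subcategory of $\bbL$ for which the left adjoint $\bbL\to\PdB$, $x\mapsto\bbL(x,-)$ is conservative. The composite $\PA\to\PdB$ is some $\uphi$, and it inverts the same arrows as $q$. The proof of Proposition \ref{core-exists} shows that $\bbL$ is the domain of a core of $\phi$. In particular, every Grothendieck topos and every Grothendieck abelian category occurs in this way for $\CW=\Set$, since each is locally presentable and balanced and has a cogenerator.
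\end{exmp}

Intersections were used only in Lemma \ref{CHK}. An idempotent distributor always has a core, with $\bbL=\bbR=\CM\phi$, so Theorem \ref{idem-duality} and the results of Section \ref{suffice} remain true without them. They cannot be omitted from Theorem \ref{main}, as the next example shows. Ordinal-indexed partial operations are a familiar source of such counterexamples; compare \cite{BT}.

\begin{exmp}[A distributor with no core]
Consider sets with partial unary operations $\omega_\alpha$, one for each ordinal $\alpha$, such that $\omega_\alpha x$ is defined exactly when $\omega_\beta x=x$ for all $\beta<\alpha$. Let $\CE_0$ be the category of those in which every element is moved by some operation, with homomorphisms as arrows. The underlying set functor is represented by $G=(\mathbb N,\ \omega_0n=n+1)$, and no object has exactly one element.

Nonempty limits in $\CE_0$ are formed as in $\Set$. For colimits, take an ordinal $\gamma>0$ and consider the locally presentable category of all such partial algebras with operations indexed by $\alpha<\gamma$. The forgetful functor from $\CE_0$ to it has a left adjoint $F_\gamma$. This attaches a copy of $G$, generated by $\omega_\gamma x$, to each $x$ fixed by all $\omega_\alpha$ with $\alpha<\gamma$. The counit is invertible on any given set of objects once $\gamma$ is large enough. So every small diagram in $\CE_0$ is isomorphic to the image of a diagram under some $F_\gamma$, and has a colimit.

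Form $\CE$ by adjoining an object $\top_\alpha$ for each ordinal $\alpha$. The new arrows are one arrow into $\top_\alpha$ from each object of $\CE_0$, and one from each $\top_\beta$ with $\beta\geq\alpha$. A small diagram involving some $\top_\alpha$ has as colimit the one of least index. A diagram involving an object of $\CE_0$ has as limit the limit of its part in $\CE_0$, and a diagram of $\top_\alpha$'s has limit $\top_{\sup\alpha}$. Thus $\CE$ is complete and cocomplete.

Let $\CW$ have two objects $X,Y$, with $\CW(X,Y)=\CE^{\op}$, $\CW(X,X)=\CW(Y,Y)=\Set$, and $\CW(Y,X)$ the terminal category. Sets act by copowers, and every composite involving the 1-cell $Y\to X$ is initial. This $\CW$ satisfies all the conditions on a base except the one on intersections. For $\phi=G:X\to Y$, the functor $\uphi$ on the fibre over $Y$ is $\CE(G,-)$. A core would give a coreflector on $\CE$ that inverts the same arrows as $\CE(G,-)$. All the $\top_\alpha$ would then have the same coreflection $c$, and $\CE(G,c)$ would be a singleton. Since $c$ maps to every $\top_\alpha$, it lies in $\CE_0$, which is impossible.
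\end{exmp}

\section{When complete categories suffice}\label{suffice}

\subsection{Locally preordered bases}

The original form of the duality characterizes the setting in which it was found.

\begin{thm}\label{optimal}
For a base $\CW$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] The hom-categories of $\CW$ are preorders.
\item[\rm(ii)] Every $\CW$-distributor is idempotent.
\item[\rm(iii)] $\BB(\WDist)^{\op}\simeq\ho(\WCCat)$.
\item[\rm(iv)] There is a fully faithful functor, covariant or contravariant, from $\BB(\WMat)$ to $\ho\CL$ for some bicategory $\CL$ with local coproducts.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\implies$(ii): Every adjunction between preorders is idempotent.

(ii)$\implies$(iii): This is Theorem \ref{idem-duality}.

(iii)$\implies$(iv): $\BB(\WMat)$ is a full subcategory of $\BB(\WDist)$, and $\WCCat$ has local coproducts.

(iv)$\implies$(i): Replacing $\CL$ by $\CL^{\op}$ if necessary, let $\Phi:\BB(\WMat)\to\ho\CL$ be covariant and fully faithful.

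{\bf Step 1.} Small families of parallel arrows in $\BB(\WMat)$ can be summed in two ways. First, Chu connections $(\zeta_k,\eta_k)$ with back diagonals $b_k$ give a Chu connection $(\coprod\zeta_k,\coprod\eta_k)$ with back diagonal $\prod b_k$. This defines a sum $\sum$. An arrow of $\BB(\WMat)$ is determined by the isomorphism class of a first component $\zeta$, so composition distributes over $\sum$. Second, the local coproducts of $\CL$ define through $\Phi$ a sum $\sum'$, over which composition also distributes. The two empty sums agree, since each is absorbing for composition; we denote them by $0$.

{\bf Step 2.} For a 1-cell $d$ of $\CW$, regarded as a $1\times1$ matrix, and a set $I$, we claim that $\sum_I1_d=\sum'_I1_d$. Let $D$ be the $I\times I$ matrix with $d$ on the diagonal and terminal 1-cells elsewhere. For $k\in I$, the vectors with an identity in position $k$ and initial 1-cells elsewhere are the components of Chu connections
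$$s_k:d\to D,\qquad p_k:D\to d.$$
In each case both implications are the vector with $d$ in position $k$ and terminal 1-cells elsewhere. Comparing first components gives
$$p_ks_k=1,\qquad p_ks_l=0\quad(k\neq l),\qquad\textstyle\sum_ks_kp_k=1_D.$$
Put $t=\sum'_ks_kp_k$. Then $ts_l=s_l$ for all $l$, so $t=\sum_lts_lp_l=1_D$. With $\Delta=\sum_ks_k$ and $\nabla=\sum_kp_k$, we have $p_k\Delta=1_d=\nabla s_k$, and therefore
$$\textstyle\sum_I1_d=\nabla\Delta=\nabla t\Delta=\sum'_k\nabla s_kp_k\Delta=\sum'_I1_d.$$

{\bf Step 3.} Let $w$ be any 1-cell of $\CW$, and take for $d$ the countable power $w^{\mathbb N}$. Then $d\times d\cong d$, which says that $1_d+1_d=1_d$. By Step 2, the object $C=\Phi d$ satisfies $1_C\sqcup1_C\cong1_C$ in $\CL$.

The monoid of 2-cells $1_C\to1_C$ is commutative by the Eckmann--Hilton argument, and hence so is $\End(1_C\sqcup1_C)$. Let $\iota_1,\iota_2$ be the coproduct injections. The two composites of the endomorphisms $[\iota_1,\iota_1]$ and $[\iota_2,\iota_2]$ are $[\iota_1,\iota_1]$ and $[\iota_2,\iota_2]$, so $\iota_1=\iota_2$. Thus any two parallel 2-cells out of $1_C$ are equal, and $\coprod_I1_C\cong1_C$ for every nonempty set $I$.

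By Step 2 again, $d^I\cong d$ for every nonempty $I$. For any $v$ parallel to $w$, the set $S=\Hom(v,d)=\Hom(v,w)^{\mathbb N}$ therefore satisfies $S^I\cong S$ for all nonempty $I$. By Cantor's theorem $S$ has at most one element, and so has $\Hom(v,w)$.
\end{proof}

Condition (iv) allows $\CL$ to be the 2-category of complete categories and left adjoints over any base whatever. Hence neither \eqref{STZ} nor its version for matrices \cite[Theorem 3.4.4]{STZ} extends unchanged to any base that is not locally preordered.

\subsection{Measurable cardinals}

It remains to see how much Theorem \ref{idem-duality} says for $\CW=\Set$. An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a non-principal $\kappa$-complete ultrafilter. We use the standard fact that if a non-principal ultrafilter is countably complete, then the largest $\kappa$ for which it is $\kappa$-complete is measurable \cite[Section 2]{Kanamori}.

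\begin{thm}\label{threshold}
For a cardinal $\lambda$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] There is an idempotent profunctor whose values have cardinality at most $\lambda$, and one of whose values has more than one element.
\item[\rm(ii)] There is a profunctor $\phi$ whose values have cardinality at most $\lambda$, such that $\CM\phi$ is complete and not a preorder.
\item[\rm(iii)] $\lambda$ is infinite, and no measurable cardinal is greater than $\lambda$.
\end{itemize}
\end{thm}

The main point is the following lemma. Its proof is modelled on Grothendieck's criterion of interchangeable double limits \cite{Groth}. The arrows $h_l$ that appear in it are also used, without ultrafilters, in the argument of \cite{GPR} for cocompact objects.

\begin{lem}\label{double}
Let $\kappa$ be $\aleph_0$ or a measurable cardinal. Let $F:\CC\to\CD$ be a functor between ordinary categories with right adjoint $G$. Suppose that $\CA\subseteq\CC$ is a dense and $\CB\subseteq\CD$ a codense full subcategory, and that $|\CD(Fa,b)|<\kappa$ for all $a\in\CA$, $b\in\CB$. If the category $\Fix(GF)$ has $\kappa$-fold copowers, then it is a preorder.
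\end{lem}

\begin{proof}
Fix a non-principal $\kappa$-complete ultrafilter on $\kappa$; it contains every final segment. A $\kappa$-indexed family in a set of cardinality less than $\kappa$ is constant on a member of the ultrafilter. Call this constant value its limit. Such limits commute with all maps between sets of cardinality less than $\kappa$.

{\bf Step 1.} For $x,y\in\Fix(GF)$ and arrows $h_k:x\to y$ $(k<\kappa)$, there is a unique arrow $h:x\to y$ such that
\begin{equation}\label{ultra}
t\cdot F(hs)=\lim_k\ t\cdot F(h_ks)
\end{equation}
for all $s:a\to x$ and $t:Fy\to b$ with $a\in\CA$, $b\in\CB$.

Indeed, the right-hand side is an element of $\CD(Fa,b)$, natural in $s$ and in $t$. By codensity it equals $t\cdot c(s)$ for a unique $c(s):Fa\to Fy$, and $c(s)$ is natural in $s$. Since the unit at $y$ is invertible, $F:\CC(a,y)\to\CD(Fa,Fy)$ is bijective. So $c(s)=F\bar c(s)$ for a unique $\bar c(s):a\to y$, again natural in $s$. By density, $\bar c(s)=hs$ for a unique $h$. We write $h=\lim_kh_k$.

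{\bf Step 2.} For $m:x'\to x$ and $n:y\to y'$ in $\Fix(GF)$, replacing $s$ by $ms$ and $t$ by $t\cdot Fn$ in \eqref{ultra} gives
$$n\cdot(\lim_kh_k)\cdot m=\lim_k\ (nh_km).$$
Also, a family that is constant on a final segment has that constant as its limit.

{\bf Step 3.} Let $u,v:x\to y$ be arrows of $\Fix(GF)$. Let $z$ be the $\kappa$-fold copower of $x$ in $\Fix(GF)$, with injections $\iota_k$. For $l<\kappa$ define $h_l:z\to y$ by $h_l\iota_k=u$ if $k<l$, and $h_l\iota_k=v$ otherwise. Put $\iota=\lim_k\iota_k$ and $h=\lim_lh_l$. By Step 2,
$$h\iota=\lim_kh\iota_k=\lim_k\lim_lh_l\iota_k=u,\qquad h\iota=\lim_lh_l\iota=\lim_l\lim_kh_l\iota_k=v.$$
Hence $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
(i)$\implies$(ii): If $\phi$ is idempotent, then $\CM\phi$ is reflective in $\PA$, hence complete. It contains each $\phi(-,b)$, as these are values of $\dphi$. With $q$ the reflection, $\phi(a,b)\cong\CM\phi(q\sY a,\phi(-,b))$. So $\CM\phi$ is not a preorder.

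(ii)$\implies$(iii): If (iii) fails, there is a $\kappa>\lambda$ that is $\aleph_0$ or measurable. Apply Lemma \ref{double} to $F=\uphi$, with $\CA$ and $\CB$ the representables. The sets $\CD(Fa,b)$ are the values of $\phi$, so a complete $\CM\phi$ is a preorder.

(iii)$\implies$(i): This is Isbell's argument \cite{Isbell} (see also \cite[Theorem A.5]{AR}); we recall it to keep track of $\lambda$. Let $S$ be a set of cardinality $\lambda$ containing $0$ and $1$, and let $\bbB$ be the monoid $\End(S)$. The action of $\bbB$ on $S$ is a profunctor $\phi$ from the terminal category to $\bbB$. The unit of its Isbell adjunction sends $x\in X$ to evaluation at $x$, an equivariant map $S^X\to S$. We show that this unit is bijective, so that $\phi$ is idempotent. It is clearly injective.

Let $\xi:S^X\to S$ be equivariant. It preserves constant maps, and it sends characteristic functions into $\{0,1\}$, because they are fixed by a retraction of $S$ onto $\{0,1\}$. Since $S\times S\cong S$, it commutes with every binary operation on $S$. Hence $\CU=\{Y\subseteq X\mid\xi(\chi_Y)=1\}$ is an ultrafilter on $X$.

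For $h:X\to S$, equivariance with respect to $\chi_{\{\xi h\}}$ gives $h^{-1}(\xi h)\in\CU$. Thus every partition of $X$ into at most $\lambda$ pieces has a piece in $\CU$, and $\CU$ is $\lambda^+$-complete. By (iii), $\CU$ is principal, say at $x$. Then $\xi h=h(x)$ for all $h$.
\end{proof}

\begin{cor}\label{dichotomy}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] There is a proper class of measurable cardinals.
\item[\rm(ii)] For every base $\CW$ with locally presentable hom-categories and every $\CW$-distributor $\phi$ with $\CM\phi$ complete, all homs of $\CM\phi$ are subterminal 1-cells.
\item[\rm(iii)] Every complete category with a small dense and a small codense subcategory is a preorder.
\end{itemize}
If these conditions hold, then $\Back_{\rm id}(\Prof)^{\op}$ is biequivalent to the 2-category $\Sup$ of complete lattices and join-preserving maps. If they fail, then $\Back_{\rm id}(\Prof)$ has a full sub-bicategory biequivalent to $\Prof$.
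\end{cor}

\begin{proof}
(i)$\implies$(ii): The fibre $(\PA)_X$ is the category of algebras for a cocontinuous monad on $\prod_a\CW(ta,X)$. It is therefore locally presentable \cite[2.78]{AR}, and has a small dense subcategory. Dually, $(\PdB)_X$ has a small codense subcategory. Applying Lemma \ref{double} with a sufficiently large measurable $\kappa$ shows that each fibre of $\CM\phi$ is a preorder. For $x,y\in\CM\phi$ and $w:tx\to ty$, the tensor $w\otimes x$ exists, and
$$\Hom(w,\CM\phi(x,y))\cong(\CM\phi)_{ty}(w\otimes x,y)$$
has at most one element.

(ii)$\implies$(iii): By Theorem \ref{idem-duality}, such a category is equivalent to some $\CM\phi$.

(iii)$\implies$(i): If (i) fails, the proof of Theorem \ref{threshold} gives a fully faithful left adjoint $\Set\to\PdB$. So $\Set$ is a counterexample to (iii).

A bounded complete preorder is essentially small, since each object is a join of objects from a fixed set. Thus (iii) and Theorem \ref{idem-duality} give the statement about $\Sup$. If (i) fails, apply $\Fun(\bbA^{\op},-)$ to the fully faithful left adjoint $\Set\to\PdB$. This gives a fully faithful left adjoint
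$$\PA\to\Fun(\bbA^{\op},\PdB)\cong\CP^{\dag}(\bbA\times\bbB),$$
so every presheaf category is bounded and cobounded. By \eqref{three}, presheaf categories and left adjoints form a 2-category biequivalent to $\Prof^{\op}$, and Theorem \ref{idem-duality} completes the proof.
\end{proof}

Under Vop\v{e}nka's principle, bounded complete categories are locally presentable \cite[Theorem 6.14]{AR}, and (iii) then follows from the theorem of Gabriel and Ulmer. The corollary determines exactly which set-theoretic assumption (iii) requires. When that assumption fails, our construction of examples is specific to $\Set$, and we leave the following open.

\begin{ques}
Suppose that the measurable cardinals form a set. For which bases with locally presentable hom-categories is there an idempotent distributor with an entry that is not subterminal?
\end{ques}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
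\bibitem{AR} J.~Ad\'amek, J.~Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.
\bibitem{AL} T.~Avery, T.~Leinster, Isbell conjugacy and the reflexive completion, \emph{Theory Appl. Categ.} 36 (2021); arXiv:2102.08290.
\bibitem{BCSW} R.~Betti, A.~Carboni, R.~Street, R.~Walters, Variation through enrichment, \emph{J. Pure Appl. Algebra} 29 (1983) 109--127.
\bibitem{BT} R.~B\"orger, W.~Tholen, Strong, regular and dense generators, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 32 (1991) 257--276.
\bibitem{CHK} C.~Cassidy, M.~H\'ebert, G.~M.~Kelly, Reflective subcategories, localizations and factorization systems, \emph{J. Austral. Math. Soc. Ser. A} 38 (1985) 287--329.
\bibitem{Day} B.~Day, On adjoint-functor factorisation, in: \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 1--19.
\bibitem{GU} P.~Gabriel, F.~Ulmer, \emph{Lokal pr\"asentierbare Kategorien}, Lecture Notes in Math. 221, Springer, 1971.
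\bibitem{GZ} P.~Gabriel, M.~Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.
\bibitem{GS} R.~Garner, M.~Shulman, Enriched categories as a free cocompletion, \emph{Adv. Math.} 289 (2016) 1--94.
\bibitem{GPR} T.~Gei{\ss}, P.~P\"utzst\"uck, M.~Ramzi, Cocompactness and presentability, arXiv:2609.20533 (2026).
\bibitem{Grandis} M.~Grandis, Weak subobjects and the epi-monic completion of a category, \emph{J. Pure Appl. Algebra} 154 (2000) 193--212.
\bibitem{Groth} A.~Grothendieck, Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux, \emph{Amer. J. Math.} 74 (1952) 168--186.
\bibitem{Isbell} J.~R.~Isbell, Adequate subcategories, \emph{Illinois J. Math.} 4 (1960) 541--552.
\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.
\bibitem{Kelly} G.~M.~Kelly, \emph{Basic Concepts of Enriched Category Theory}, Cambridge University Press, 1982.
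\bibitem{LaiPang} H.~Lai, B.~Pang, Concept lattices of $Q$-relations via diagonal and back-diagonal categories, arXiv:2609.13809 (2026).
\bibitem{Mori} H.~Mori, Chu correspondences, \emph{Hokkaido Math. J.} 37 (2008) 147--214.
\bibitem{PH} D.~Pavlovic, D.~J.~D.~Hughes, Nucleus I: Adjunction spectra in recommender systems and descent, arXiv:2004.07353.
\bibitem{ShenCl} L.~Shen, $\CQ$-closure spaces, \emph{Fuzzy Sets and Systems} 300 (2016) 102--133.
\bibitem{ShenDiag} L.~Shen, Diagonals between $\CQ$-distributors, \emph{Fuzzy Sets and Systems}, doi:10.1016/j.fss.2020.10.015; arXiv:2003.13959.
\bibitem{STZ} L.~Shen, Y.~Tao, D.~Zhang, Chu connections and back diagonals between $\CQ$-distributors, \emph{J. Pure Appl. Algebra} 220 (2016) 1858--1901; arXiv:1503.06647.
\bibitem{Street} R.~Street, Enriched categories and cohomology, \emph{Quaestiones Math.} 6 (1983) 265--283.
\end{thebibliography}

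\end{document}
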